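\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\hk}{hyperk\"{a}hler }
\newcommand{\kahl}{K\"{a}hler }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Mo}{\mathcal{M}^0}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{A note on the deformation invariance of wall divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mongardi's theorem that a wall divisor on a \hk manifold remains a wall divisor on every deformation where it has type $(1,1)$. The passage from one manifold to the other is reduced to the choice of three orthogonal vectors.
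\end{abstract}

\maketitle

\section*{Introduction}

On a $K3$ surface, the walls of the \kahl cone are orthogonal to classes of square $-2$, and this condition on a class is unaffected by deformations. For \hk manifolds of any dimension the same role is played by the wall divisors of Mongardi \cite{mon}, or equivalently by the MBM classes of Amerik and Verbitsky \cite{av}. Their definition involves the \kahl cones of all birational models, so their deformation invariance needs a proof. It is the main result of \cite{mon}, Theorem 1.3 there. We reprove it in Theorem \ref{thm:main}, for every deformation type and with no assumption on projectivity or on $b_2$.

The earlier proofs are of two kinds. Mongardi works in the locus of the moduli space where the divisor stays algebraic. He combines the local Torelli theorem on this locus, the connectivity of its period domain by generic twistor lines, and a lifting lemma for such lines. Amerik and Verbitsky \cite[Section 5]{av} also lift chains of twistor lines, and Menet and Rie\ss\ \cite[Theorem 4.6]{mr} carried Mongardi's proof over to orbifolds. Proofs of the second kind rest on the deformation theory of rational curves; see Bayer, Hassett and Tschinkel \cite{bht}, the survey \cite[Section 2]{av_survey} and, for singular projective varieties, Lehn, Mongardi and Pacienza \cite[Proposition 7.4]{lmp}.

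Our proof is of the first kind, but it needs no connectivity theorem, no lifting of an arbitrary chain and no study of the locus where the divisor is algebraic. These are replaced by the fact that two linear forms on a 3-space have a common nontrivial zero. Used once, this fact gives a vector $a$ which spans a positive 3-space with each of the two given periods, however far apart they are. Used again, it gives a third positive 3-space which meets each of these two in a plane through $a$. A single genericity condition, imposed on $a$, then controls both planes. The geometric input consists of the three general results recalled in Theorem \ref{thm:known}, on which the earlier twistor proofs also rely.

Two ideas are borrowed. The mechanism of Lemma \ref{lem:exchange}, by which one \kahl class orthogonal to the Picard group makes the whole positive cone K\"ahler, is that of \cite{mon} and \cite[Section 5.3]{av}. Three twistor lines sharing a generic vector are used to join \emph{nearby} periods in Huybrechts' proof of \cite[Proposition 3.7]{huy_tor}, which follows \cite{k3}. What we add is the observation that this local figure can be drawn between any two periods, with a first line which already comes from a \kahl class, so that it proves the theorem by itself. For other economical uses of twistor chains, in proofs of the Torelli theorem, see Verbitsky \cite{ver} and Looijenga \cite{loo}.

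\subsection*{Notations}
A \hk manifold is a simply connected compact \kahl manifold $X$ such that $H^{2,0}(X)$ is spanned by a symplectic form $\sigma_X$. The group $H^2(X,\Z)$ carries the Beauville--Bogomolov form, which is nondegenerate of signature $(3,b_2-3)$. A divisor is an element of $\Pic(X)=H^{1,1}(X,\Z)$, and birational means bimeromorphic. Orthogonal complements are taken over $\R$, and a subspace is \emph{positive} if the form is positive definite on it.

We fix a lattice $M$ and a connected component $\Mo$ of the moduli space of marked \hk manifolds $(X,f)$, where $f\colon H^2(X,\Z)\to M$ is an isometry. We write $M_\Q$ and $M_\R$ for $M\otimes\Q$ and $M\otimes\R$. The \emph{period} of $(X,f)$ is the oriented positive plane
\[
\Per(X,f)=\langle \operatorname{Re}f(\sigma_X),\operatorname{Im}f(\sigma_X)\rangle\subset M_\R .
\]
Its orthogonal complement is $f(H^{1,1}(X,\R))$.

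A \emph{parallel transport operator} is an isometry of second cohomology groups induced by a path in the base of a smooth proper family of \hk manifolds. Inverses and compositions of such operators are again parallel transport operators \cite[Section 1.1]{mar}. The moduli space is glued from the bases of Kuranishi families. Hence, given $(X,f)\in\Mo$, a marked manifold $(Z,h)$ lies in $\Mo$ if and only if $h^{-1}\circ f$ is a parallel transport operator.

\section{Deforming wall divisors}

Let $X$ be a \hk manifold. Its \kahl cone $\mathcal{K}_X$ is open in $H^{1,1}(X,\R)$. The classes of positive square in $H^{1,1}(X,\R)$ form two opposite cones, and the positive cone $\mathcal{C}_X$ is the one containing $\mathcal{K}_X$. The birational \kahl cone $\mathcal{BK}_X$ is the union of the cones $u^*\mathcal{K}_Z$ over all birational maps $u\colon X\dashrightarrow Z$ to \hk manifolds.

We say that a positive 3-space $W\subset M_\R$ is \emph{realized} by $(Z,h,\omega)$ if
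\[
(Z,h)\in\Mo,\qquad \omega\in\mathcal{K}_Z,\qquad W=\Per(Z,h)\oplus\R\,h(\omega),
\]
and that $W$ is \emph{realized} if such a triple exists. We use the following known results.

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item If $W$ is realized and $P\subset W$ is any oriented plane, then $W$ is realized by a triple $(Z,h,\omega)$ with $\Per(Z,h)=P$.
\item If a \hk manifold $Z$ contains no rational curve, then $\mathcal{K}_Z=\mathcal{C}_Z$.
\item A birational map between \hk manifolds induces a parallel transport Hodge isometry on $H^2$. Conversely, two \hk manifolds related by a parallel transport Hodge isometry are birational.
\end{enumerate}
\end{thm}

Part (1) is the existence of the twistor family of a \kahl class, see \cite[1.13]{huy_base} or \cite[Section 4.4]{huy_tor}. Part (2) is \cite[Corollary 3.3]{huy_cone}. Part (3) consists of Huybrechts' theorem on birational maps and Verbitsky's global Torelli theorem, in the form given in \cite[Theorems 3.1 and 1.3(1)]{mar}.

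Let $l\in M$ be nonzero. We call a vector $a\in l^\perp$ \emph{generic} if $a^\perp\cap M_\Q=\Q l$. The nongeneric vectors lie in the countably many hyperplanes $l^\perp\cap m^\perp$ of $l^\perp$, where $m\in M_\Q\setminus\Q l$. So generic vectors are dense in $l^\perp$.

\begin{lem}\label{lem:exchange}
Let $W,W'\subset l^\perp$ be positive 3-spaces which share a plane $P$ containing a generic vector. If $W$ is realized, then so is $W'$.
\end{lem}

\begin{proof}
Orient $P$ and use Theorem \ref{thm:known}(1) to realize $W$ by a triple $(Z,h,\omega)$ with period $P$. Suppose that $Z$ contains a compact curve $C$, and let $c\in M_\Q$ be the vector with $(c,h(\beta))=\int_C\beta$ for all $\beta\in H^2(Z,\Q)$. Since $\int_C\sigma_Z=0$, the vector $c$ is orthogonal to $P$. As $P$ contains a generic vector, $c\in\Q l$. But $h(\omega)\in l^\perp$, so $\int_C\omega=0$, which is impossible for a \kahl class. Thus $Z$ has no curves, and $\mathcal{K}_Z=\mathcal{C}_Z$ by Theorem \ref{thm:known}(2).

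Write $W'=P\oplus\R\,h(\alpha)$ with $h(\alpha)$ orthogonal to $P$. Then $\alpha$ is a real $(1,1)$ class of positive square, so $\alpha$ or $-\alpha$ is a \kahl class on $Z$.
\end{proof}

\begin{defn}[{\cite[Definition 1.2]{mon}}]\label{defn:wall}
A divisor $D$ on $X$ is a \emph{wall divisor} if it has negative square and $\varphi(D^\perp)$ is disjoint from $\mathcal{BK}_X$ for every parallel transport Hodge isometry $\varphi$ of $H^2(X,\Z)$.
\end{defn}

In terms of 3-spaces the definition reads as follows.

\begin{lem}\label{lem:wall}
Let $(X,f)\in\Mo$ and let $D$ be a divisor on $X$ with $D^2<0$. Then $D$ fails to be a wall divisor if and only if there is a realized 3-space $W$ with $\Per(X,f)\subset W\subset f(D)^\perp$.
\end{lem}

\begin{proof}
Suppose that $u^*\omega\in\varphi(D^\perp)$, where $u\colon X\dashrightarrow Z$ is birational, $\omega\in\mathcal{K}_Z$ and $\varphi$ is as in Definition \ref{defn:wall}. Put $h=f\circ\varphi^{-1}\circ u^*$. By Theorem \ref{thm:known}(3), $(Z,h)$ lies in $\Mo$ and has period $\Per(X,f)$. This plane and $h(\omega)$ are both orthogonal to $f(D)$, so they span the required space $W$.

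Conversely, given $W$, realize it by a triple $(Z,h,\omega)$ with period $\Per(X,f)$. Then $h^{-1}\circ f$ is a parallel transport Hodge isometry. By Theorem \ref{thm:known}(3) there is a birational map $u\colon X\dashrightarrow Z$, and $\varphi=u^*\circ h^{-1}\circ f$ is a parallel transport Hodge isometry of $H^2(X,\Z)$. It sends $f^{-1}(h(\omega))\in D^\perp$ to $u^*\omega\in\mathcal{BK}_X$.
\end{proof}

\begin{thm}\label{thm:main}
Let $(X,f)$ and $(Y,g)$ be marked \hk manifolds in the same connected component $\Mo$. If $D$ is a wall divisor on $X$ and $E=g^{-1}(f(D))$ belongs to $\Pic(Y)$, then $E$ is a wall divisor on $Y$.
\end{thm}

\begin{proof}
Put $l=f(D)=g(E)$, $P_X=\Per(X,f)$ and $P_Y=\Per(Y,g)$. Both planes lie in $l^\perp$, and $E^2=D^2<0$. Suppose that $E$ is not a wall divisor. By Lemma \ref{lem:wall} and Theorem \ref{thm:known}(1), some 3-space $W_0\subset l^\perp$ is realized by a triple $(Z,h,\omega)$ with period $P_Y$.

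Consider the set
\[
U=P_Y+\bigl(h(\mathcal{K}_Z\cup-\mathcal{K}_Z)\cap l^\perp\bigr).
\]
It is open in $l^\perp=P_Y\oplus(P_Y^\perp\cap l^\perp)$ and contains $W_0\setminus P_Y$, so its closure contains $W_0$. Since $\dim W_0=3$, there is a nonzero $a_0\in W_0$ orthogonal to $P_X$. Then $P_X+\R a_0$ is a positive 3-space, and the same holds with $a_0$ replaced by any nearby vector. We can therefore choose a generic $a\in U$ such that
\[
W_X=P_X+\R a
\]
is a positive 3-space. By the definition of $U$, the 3-space
\[
W_Y=P_Y+\R a
\]
is realized.

Now choose a nonzero $x\in P_X$ orthogonal to $a$, and then a nonzero $y\in W_Y$ orthogonal to both $a$ and $x$. The vectors $a,x,y$ are pairwise orthogonal and have positive squares, so they span a positive 3-space in $l^\perp$. We have
\begin{equation}\label{eq:chain}
W_Y\ \supset\ \langle a,y\rangle\ \subset\ \langle a,x,y\rangle\ \supset\ \langle a,x\rangle\ \subset\ W_X .
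\end{equation}
Both planes contain the generic vector $a$. Applying Lemma \ref{lem:exchange} twice, we find that $W_X$ is realized. Since $P_X\subset W_X\subset l^\perp$, Lemma \ref{lem:wall} shows that $D$ is not a wall divisor, a contradiction.
\end{proof}

\begin{oss}
In general the chain \eqref{eq:chain} cannot be shortened. If $b_2\geq6$, the planes $P_X,P_Y\subset l^\perp$ may span a space of signature $(2,2)$. Suppose that in this case two positive 3-spaces $W\supset P_Y$ and $W'\supset P_X$ shared a plane. That plane would contain a nonzero $x\in P_X$. Then $P_Y+\R x=W$ would be a positive 3-space inside $P_X+P_Y$, which is impossible.
\end{oss}

\section{On the $K3^{[n]}$ case}

Whenever the parallel transport operators are known, Theorem \ref{thm:main} makes the property of being a wall divisor a lattice-theoretic one. For deformations of the Hilbert scheme of $n$ points on a $K3$ surface, we recover the form of the theorem that underlies the computation of \kahl cones for $n=2,3,4$ in \cite[Section 2]{mon}.

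\begin{cor}
Let $X$ and $Y$ be of $K3^{[n]}$ type, where $n=2$ or $n-1$ is a prime power. Let $D$ be a wall divisor on $X$ and let $\psi\colon H^2(X,\Z)\to H^2(Y,\Z)$ be any isometry with $\psi(D)\in\Pic(Y)$. Then $\psi(D)$ is a wall divisor on $Y$.
\end{cor}

\begin{proof}
For these values of $n$, every isometry of $H^2(X,\Z)$ is, up to sign, a parallel transport operator \cite[Section 9]{mar}. Since $X$ and $Y$ are deformation equivalent, the same holds for $\psi$. Definition \ref{defn:wall} does not depend on the sign of the divisor, so we may assume that $\psi$ is a parallel transport operator. Now apply Theorem \ref{thm:main} to any marking $f$ of $X$ and the marking $g=f\circ\psi^{-1}$ of $Y$.
\end{proof}

\end{document}
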